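\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\bS{\mathbb S}
\def\bP{\mathbb P}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cD{\mathcal D}
\def\cJ{\mathcal J}
\def\cM{\mathcal M}
\def\cQ{\mathcal Q}
\def\cS{\mathcal S}
\def\cT{\mathcal T}
\def\cW{\mathcal W}
\def\eps{\varepsilon}
\def\ONE{\mathbf 1}
\def\BMO{\operatorname{BMO}}
\def\VMO{\operatorname{VMO}}
\def\avg{\operatorname{Avg}}
\def\osc{\operatorname{osc}}
\def\dist{\operatorname{dist}}
\def\fr{{\rm free}}

\begin{document}

\title[Two-sided estimates for spline approximation in BMO]
{Two-sided estimates for nonlinear spline approximation in $\BMO$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
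We show that the errors of best $n$-term approximation in $\BMO(\RR^d)$ from a hierarchy of splines are, up to constant factors in the error and in $n$, the decreasing rearrangement of explicit local errors. Jackson and Bernstein estimates follow in all dimensions and for all rates. On the line we find all nested partitions for which the estimates of Ivanov and Petrushev hold for all rates, and we prove a two-sided estimate for splines with free knots.
\end{abstract}

\maketitle

\section{Introduction}

In spline approximation, as elsewhere in analysis, $\BMO$ often behaves better than $L^\infty$ at the endpoint of the $L^p$ scale. This article concerns the best possible description of the error of nonlinear spline approximation in this space.

Given a family of splines, let $\Sigma_n$ be the set of linear combinations of at most $n$ of its members, and put
\[
\sigma_n(f):=\inf_{g\in\Sigma_n}\|f-g\|_{\BMO}.
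\]
Ivanov and Petrushev \cite{IP} considered the B-splines of degree $k-1\ge1$ over nested partitions of $\RR$. They assumed that every interval has between $2$ and $M_0$ children and that all intervals of one level have comparable length. For $\alpha>0$ and $\tau=1/\alpha$ they proved the Jackson and Bernstein estimates
\begin{equation}\label{JB}
\sigma_n(f)\le cn^{-\alpha}\|f\|_{\dot B^\alpha_\tau},
\qquad
\|g\|_{\dot B^\alpha_\tau}\le cn^{\alpha}\|g\|_{\BMO},\quad g\in\Sigma_n,\ n\ge1,
\end{equation}
where $\dot B^\alpha_\tau$ is a Besov space defined by local polynomial approximation. They pointed out that the case $d>1$ is different and postponed it. They also showed that the second estimate fails for free knots.

Our main result (Theorem~\ref{thm:main}) replaces \eqref{JB} by an equivalence valid for each function, each $n$ and each dimension. To every dyadic cube $I$ we attach a number $e_I(f)$. It is the error of uniform approximation of $f$ near $I$ by splines of the level of $I$, after a small fixed proportion of the points has been discarded. If $e_n^*(f)$ is the decreasing rearrangement of these numbers, then
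\[
\sigma_{cn}(f)\le c\,e_n^*(f)\quad\hbox{and}\quad e_{cn}^*(f)\le c\,\sigma_n(f),
\qquad f\in\BMO(\RR^d),\ n\ge0.
\]
We prove three further results.

(1) All approximation spaces are described by Lorentz norms of local errors (Theorem~\ref{thm:spaces}). This gives Jackson and Bernstein estimates for all $d$ and $\alpha$. For cardinal tensor product B-splines, \eqref{JB} itself holds exactly when $(d-1)\alpha<k-1$.

(2) For arbitrary nested partitions of $\RR$ we give a necessary and sufficient condition for \eqref{JB} to hold for all $\alpha$ (Theorem~\ref{thm:line}).

(3) With no partition at all, the error of free knot approximation in $\BMO(\RR)$ is equivalent to a variation over disjoint intervals and rings (Theorem~\ref{thm:free}). This supplies a Jackson--Bernstein pair for free knots.

The closest earlier work is \cite{IP}; it also reports work of Irodova on dyadic piecewise polynomials in $\BMO$. A Jackson estimate in $\BMO$ for shifts of the Newtonian kernel appears in \cite{IP2}. Spaces defined by local spline errors were used for multivariate approximation in $L^p$ and $L^\infty$ in \cite{DavP,DahP}.

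Several of our tools are borrowed. Discarding a small set is the idea of John \cite{J} and Str\"omberg \cite{S}. Quasi-interpolants built from nonlinear local approximants go back to \cite{DP}, and a multiscale transform based on medians is studied in \cite{DY}. Lemma~\ref{lem:stop} is a stopping time argument of corona type, cf.\ \cite{DS}. Lorentz norms of local oscillations occur in \cite{RS}. For free knots in other norms see \cite{Po,P}, and for variations over rings in $L^p$ see \cite{CDPX,HKY,GKP}.

\smallskip\noindent{\bf Outline.}
Sections~\ref{sec:prelim} and \ref{sec:local} contain the setting and a nonlinear quasi-interpolant. The theorems are stated in Section~\ref{sec:results}, compared with earlier results in Section~\ref{sec:comp}, and proved in Sections~\ref{sec:p1}--\ref{sec:p4}. Two routine verifications are left to the appendix.

\smallskip\noindent{\bf Notation.}
The letter $c$ denotes positive constants, which may change from line to line and never depend on $f$ or $n$. In an index such as $cn$ it is an integer. We write $a\sim b$ if $c^{-1}a\le b\le ca$. Cubes have sides parallel to the axes, and $tJ$ is the concentric dilate of $J$. The univariate polynomials of degree less than $k$ form the space $\Pi_k$.

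\section{Preliminaries}\label{sec:prelim}

\subsection{The space $\BMO$}
Let $\avg_\Gamma f$ be the mean of $f$ on a cube $\Gamma\subset\RR^d$, and set
\[
\osc(f,\Gamma):=\avg_\Gamma|f-\avg_\Gamma f|,\qquad \|f\|_{\BMO}:=\sup_\Gamma\osc(f,\Gamma).
\]
The closure in $\BMO$ of the compactly supported continuous functions is denoted by $\VMO$.

\begin{thm}[\cite{J,S}]\label{thm:JS}
Let $u$ be measurable and $t>0$. Suppose that for every cube $\Gamma$ there is a constant $a$ with $|\{x\in\Gamma:|u(x)-a|>t\}|\le|\Gamma|/4$. Then $\|u\|_{\BMO}\le c(d)t$.
\end{thm}

\subsection{Dyadic cubes}
Let $\cD_m$ be the closed dyadic cubes of side $2^{-m}$ and $\cD:=\bigcup_{m\in\ZZ}\cD_m$. A cube $I\in\cD_m$ has level $\ell(I):=m$, side $h_I$ and parent $\hat I$. Fix an integer $\kappa\ge1$ and put $\Omega_I:=(2\kappa+1)I$. The cubes of $\cD_m$ contained in $\Omega_I$, including $I$, are the \emph{neighbors} of $I$.

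Write $H\preceq I$ if $\ell(H)\le\ell(I)$ and $\Omega_H\cap\Omega_I\ne\emptyset$. We use two counting facts.
\begin{itemize}
\item[(C1)] Given $I$, each level contains at most $c$ cubes $H\preceq I$.
\item[(C2)] Given $H$, the level $\ell(H)+i$ contains at most $c2^{id}$ cubes $I\succeq H$. For at most $c2^{i(d-1)}$ of them does $\Omega_I$ meet a given hyperplane.
\end{itemize}

\subsection{Spline hierarchies}
Let $\{\varphi_Q:Q\in\cQ_m\}$, $m\in\ZZ$, be families of functions on $\RR^d$. Assign to each $Q\in\cQ_m$ a \emph{base cube} $I_Q\in\cD_m$. Let $\cS_m$ be the space of all sums $S=\sum_{Q\in\cQ_m}a_Q(S)\varphi_Q$.

\begin{defn}
These families form a \emph{spline hierarchy} if the following hold for some $\lambda\ge1$.
\begin{itemize}
\item[(B1)] Each cube is the base of at most $\lambda$ indices. For $Q\in\cQ_m$, the function $\varphi_Q$ is supported in $\Omega_{I_Q}$, is bounded by $1$, and has Lipschitz constant at most $\lambda2^m$.
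\item[(B2)] $1\in\cS_m\subset\cS_{m+1}$.
\item[(B3)] If $Q\in\cQ_m$, $S\in\cS_m$, and $|S|\le t$ on $I_Q$ outside a set of measure less than $|I_Q|/\lambda$, then $|a_Q(S)|\le\lambda t$.
\end{itemize}
\end{defn}

By (B3) the coefficients are unique. The following further property is needed only for comparison with Besov spaces.

\begin{defn}
Let $\mu\ge1$ be an integer. Let $\Pi\subset\bigcap_m\cS_m$ be a space of polynomials containing all polynomials of degree less than $\mu$. The hierarchy has \emph{smoothness $\mu$} relative to $\Pi$ if, for all $m$ and $Q\in\cQ_m$,
\begin{itemize}
\item the weak derivatives of $\varphi_Q$ of order $\mu$ are bounded by $\lambda2^{m\mu}$;
\item there is a union $Z_Q$ of at most $\lambda$ hyperplanes such that $\varphi_Q$ agrees with a member of $\Pi$ on each component of $\RR^d\setminus Z_Q$.
\end{itemize}
\end{defn}

Here are the basic examples; they are verified in \S\ref{app:ex}. We take $k\ge2$ and normalize B-splines to sum to one. A \emph{block} is an interval spanned by $k$ consecutive knots.
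\begin{itemize}
\item[(E1)] B-splines of degree $k-1$ on knot sets $Y_m\subset Y_{m+1}\subset\RR$ whose blocks have length $\sim2^{-m}$. Here $\Pi=\Pi_k$ and $\mu=1$.
\item[(E2)] Tensor products of $d$ families of type (E1). Here $\Pi$ consists of the polynomials of coordinate degree less than $k$, and $\mu=1$. For cardinal B-splines, $Y_m=2^{-m}\ZZ$, one can take $\mu=k-1$.
\item[(E3)] Courant elements on nested conforming triangulations whose simplices of level $m$ have diameter $\sim2^{-m}$ and volume $\sim2^{-md}$. Here $\Pi$ consists of the affine functions and $\mu=1$.
\end{itemize}

\section{Local errors and Besov spaces}\label{sec:local}

\subsection{Local errors}
Fix a spline hierarchy and put $\delta:=(48\lambda)^{-1}(8\kappa+4)^{-d}$. For $f\in\BMO$ and $I\in\cD_m$ define
\[
e_I(f):=\inf\big\{t\ge0:\ |\{x\in\Omega_I:|f(x)-S(x)|>t\}|\le\delta|I|\ \hbox{for some }S\in\cS_m\big\},
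\]
\[
\bS_I(f):=\frac1{|I|}\inf_{S\in\cS_m}\|f-S\|_{L^1(\Omega_I)},\qquad
\bP_I(f):=\frac1{|I|}\inf_{P\in\Pi}\|f-P\|_{L^1(\Omega_I)}.
\]
By Chebyshev's inequality,
\begin{equation}\label{order}
\delta e_I(f)\le\bS_I(f)\le\bP_I(f)\le c\|f\|_{\BMO}.
\end{equation}

For a family $x=\{x_I\}$ of nonnegative numbers and $n\ge0$, put
\[
x_n^*:=\inf\{t\ge0:\#\{I:x_I>t\}\le n\}.
\]
Throughout, $\alpha>0$, $\tau:=1/\alpha$ and $0<q\le\infty$. The Lorentz and approximation quasi-norms are
\[
\|x\|_{\ell^{\tau,q}}:=\big\|\{(n+1)^{\alpha-1/q}x_n^*\}_{n\ge0}\big\|_{\ell^q},\qquad
\|f\|_{A^\alpha_q}:=\big\|\{(n+1)^{\alpha-1/q}\sigma_n(f)\}_{n\ge0}\big\|_{\ell^q},
\]
where $\sigma_0(f)=\|f\|_{\BMO}$. Finally, set
\[
\|f\|_{\cB^\alpha_\tau}:=\|\bS(f)\|_{\ell^\tau},\qquad \|f\|_{\dot B^\alpha_\tau}:=\|\bP(f)\|_{\ell^\tau}.
\]
The second quasi-norm does not depend on $\kappa$, up to equivalence, since $\Omega_I\subset3I'$ for an ancestor $I'$ a fixed number of levels above $I$. For $d=1$ and $\Pi=\Pi_k$ it is the quasi-norm of $\dot B^{\alpha,k}_\tau$ in \cite[\S3]{IP}. It is shown there that every member of that space lies in $\VMO$ after subtraction of a polynomial, so nothing is lost by assuming $f\in\BMO$.

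\subsection{A nonlinear quasi-interpolant}\label{sec:qi}
Fix $f\in\BMO$ and a bounded family of numbers $\eps_I>e_I(f)$. Choose $s_I\in\cS_{\ell(I)}$ so that
\[
E_I:=\{x\in\Omega_I:|f(x)-s_I(x)|>\eps_I\}\quad\hbox{satisfies}\quad|E_I|\le\delta|I|.
\]
Define
\[
T_m:=\sum_{Q\in\cQ_m}a_Q(s_{I_Q})\varphi_Q,\qquad u_m:=T_m-T_{m-1}=:\sum_{Q\in\cQ_m}b_Q\varphi_Q.
\]
Let $\bar\eps_I$ be the maximum of $\eps_H$ over the neighbors $H$ of $I$. Let $\beta_I$ be the maximum of $\bar\eps_H$ over the neighbors $H$ of $I$ and of $\hat I$.

\begin{lem}\label{lem:qi}
Let $I\in\cD_m$.

$(a)$ $|f-T_m|\le c\beta_I$ on $I\setminus E_I$, and $|f-T_{m-1}|\le c\beta_I$ on $I\setminus E_{\hat I}$.

$(b)$ $|b_Q|\le c\beta_I$ whenever $I_Q$ is a neighbor of $I$. In particular, $|u_m|\le c\beta_I$ on $I$.

$(c)$ $\sup_{x,y\in\Omega_I}|T_i(x)-T_i(y)|\to0$ as $i\to-\infty$.

$(d)$ If $\sup_{H\in\cD_j}\eps_H\to0$ as $j\to\infty$, then $T_j\to f$ almost everywhere.
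\end{lem}

\begin{proof}
Let $I_Q$ be a neighbor of $I$. Then $|s_{I_Q}-s_I|\le2\bar\eps_I$ on $I_Q\setminus(E_I\cup E_{I_Q})$, so (B3) gives $|a_Q(s_{I_Q}-s_I)|\le2\lambda\bar\eps_I$. All other $\varphi_Q$ of level $m$ vanish on $I$. Hence $|T_m-s_I|\le c\bar\eps_I$ on $I$, and
\[
|f-T_m|\le c\bar\eps_I\quad\hbox{on }I\setminus E_I.
\]
Applying this to $I$ and $\hat I$ proves (a). Applying it to $H=I_Q$ and $\hat H$ gives $|u_m|\le c(\bar\eps_H+\bar\eps_{\hat H})$ on $H\setminus(E_H\cup E_{\hat H})$. Since $(1+2^d)\delta<1/\lambda$, (B3) yields (b).

For a constant $a$ and $Q\in\cQ_i$ we have $a_Q(T_i-a)=a_Q(s_{I_Q}-a)$. Chebyshev's inequality and (B3) therefore give
\begin{equation}\label{coef}
|a_Q(T_i-a)|\le c\big(\eps_{I_Q}+\avg_{I_Q}|f-a|\big).
\end{equation}
For $i\le m$, the base cubes $I_Q\preceq I$ of level $i$ lie in a cube of side $c2^{-i}$. Take for $a$ the mean of $f$ on this cube. Then the corresponding coefficients \eqref{coef} are bounded independently of $i$. By (B1), the Lipschitz constant of $T_i$ on $\Omega_I$ is $O(2^i)$, which proves (c). For (d), use \eqref{coef} with $a=f(x)$ at a Lebesgue point $x$.
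\end{proof}

\section{Nonlinear spline approximation in $\BMO$}\label{sec:results}

\subsection{Approximation from a hierarchy}

\begin{thm}[Two-sided estimate]\label{thm:main}
For every spline hierarchy on $\RR^d$ there is $c=c(d,\kappa,\lambda)$ such that
\[
\sigma_{cn}(f)\le c\,e_n^*(f)\quad\hbox{and}\quad e_{cn}^*(f)\le c\,\sigma_n(f)
\]
for all $f\in\BMO$ and $n\ge0$.
\end{thm}

\begin{thm}[Approximation spaces]\label{thm:spaces}
Let $\alpha>0$, $\tau=1/\alpha$ and $0<q\le\infty$.

$(a)$ For every spline hierarchy and every $f\in\BMO$,
\[
\|f\|_{A^\alpha_q}\sim\|e(f)\|_{\ell^{\tau,q}}\sim\|\bS(f)\|_{\ell^{\tau,q}}.
\]
In particular, \eqref{JB} holds with $\cB^\alpha_\tau$ in place of $\dot B^\alpha_\tau$.

$(b)$ If the hierarchy has smoothness $\mu>(d-1)\alpha$, then also $\|f\|_{A^\alpha_q}\sim\|\bP(f)\|_{\ell^{\tau,q}}$. In particular, $A^\alpha_\tau=\dot B^\alpha_\tau$ and \eqref{JB} holds.

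$(c)$ For cardinal tensor product B-splines and $(d-1)\alpha\ge k-1$, no $\varphi_Q$ belongs to $\dot B^\alpha_\tau$. Hence \eqref{JB} fails.
\end{thm}

\subsection{Arbitrary nested partitions of $\RR$}
Let $X_m\subset X_{m+1}$, $m\in\ZZ$, be locally finite subsets of $\RR$, each unbounded in both directions. Nothing else is assumed. We approximate from the B-splines of degree $k-1\ge1$ of all levels, and take $\Pi=\Pi_k$. Consider two conditions.
\begin{itemize}
\item[(R)] At every level, blocks that start at consecutive knots have comparable lengths, with a uniform constant.
\item[(D)] There is $M$ such that every bounded open interval contains at least $k$ and at most $M$ knots of some level.
\end{itemize}
Condition (R) is the $(k-1)$-regularity that also governs unconditionality of orthonormal spline systems in $H^1$ \cite{GKKP}. Condition (D) says that no scale is skipped.

\begin{thm}\label{thm:line}
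The following are equivalent.
\begin{itemize}
\item[(i)] Conditions {\rm(R)} and {\rm(D)} hold.
\item[(ii)] Both estimates in \eqref{JB} hold for every $\alpha>0$.
\item[(iii)] Both estimates in \eqref{JB} hold for some $\alpha>1$.
\end{itemize}
Under {\rm(i)} there is a hierarchy of type {\rm(E1)} such that each B-spline of either family is a linear combination of at most $c$ B-splines of the other. Consequently Theorem~\ref{thm:main} and Theorem~\ref{thm:spaces}$(a)$,$(b)$ hold for $\sigma_n$, with the local errors of that hierarchy.
\end{thm}

\subsection{Free knots}
Let $d=1$ and $k\ge1$. Let $\Sigma_n^\fr$ consist of the functions in $\BMO$ that agree with a member of $\Pi_k$ on each component of the complement of some set of at most $n$ points. The corresponding error is $\sigma_n^\fr(f)$.

Let $\omega\in\Pi_k$ be determined by $\int_1^2P\omega=P(0)$ for all $P\in\Pi_k$. The quantity
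\[
\cJ_f(a,t):=\int_1^2\big[f(a+ty)-f(a-ty)\big]\omega(y)\,dy
\]
is the jump of $f$ at $a$ as seen at scale $t$. A \emph{test set} is a bounded open interval $J$, or a ring $R=\{x:s<|x-a|<2t\}$ with $0<s<t<\infty$. Put
\[
\theta(f,J):=\frac1{|J|}\inf_{P\in\Pi_k}\|f-P\|_{L^1(J)},\qquad
\theta(f,R):=|\cJ_f(a,s)-\cJ_f(a,t)|.
\]
Taking suprema over families of pairwise disjoint test sets $R_i$, define
\[
\Theta_n(f):=\sup\min_{0\le i\le n}\theta(f,R_i),\qquad
\|f\|_{V_\tau}:=\sup\Big(\sum_i\theta(f,R_i)^\tau\Big)^{1/\tau}.
\]

\begin{thm}\label{thm:free}
There is $c=c(k)$ such that for all $f\in\BMO(\RR)$ and $n\ge0$,
\[
\sigma^\fr_{cn}(f)\le c\,\Theta_n(f)\quad\hbox{and}\quad\Theta_n(f)\le c\,\sigma_n^\fr(f).
\]
Moreover, for all $\alpha>0$, $n\ge1$ and $g\in\Sigma_n^\fr$,
\[
\sigma_n^\fr(f)\le c(k,\alpha)n^{-\alpha}\|f\|_{V_\tau},\qquad\|g\|_{V_\tau}\le cn^\alpha\|g\|_{\BMO}.
\]
\end{thm}

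\begin{rem}\label{rem:smooth}
For $f\in\VMO$ and $k\ge2$, the theorem remains true if only compactly supported splines of class $C^{k-2}$ are allowed; see \S\ref{app:smooth}.
\end{rem}

\section{Comparison with earlier results}\label{sec:comp}

(1) The partitions of \cite{IP} satisfy (R) and (D), so Theorems~4.1 and 4.2 there are contained in Theorem~\ref{thm:line}. Our conditions also allow levels that leave most intervals undivided, and intervals of very different lengths within one level.

(2) Even for the partitions of \cite{IP} the conclusions are stronger. The weak norm $\|\bP(f)\|_{\ell^{\tau,\infty}}$ is finite if and only if $\sigma_n(f)=O(n^{-\alpha})$. The interpolation spaces in \cite[Theorem~4.4]{IP} are identified explicitly. Theorem~\ref{thm:main} also characterizes rates that \eqref{JB} does not distinguish: for instance, $\sigma_n(f)$ decays exponentially if and only if $e_n^*(f)$ does.

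(3) For $d>1$ and $\alpha\ge1$, Jackson estimates in $\BMO$ follow from the uniform ones in \cite{DahP}. That argument does not reach $\alpha<1$ or the Bernstein estimate in $\BMO$.

(4) The rings in Theorem~\ref{thm:free} cannot be omitted. Take $f(x)=\operatorname{sgn}(x)\sin(\eta\log|x|)$ with small $\eta>0$. Then $\theta(f,J)\le c\eta$ whenever $0\notin J$, so intervals alone would give $\Theta_1(f)\le c\eta$. However, $\cJ_f(0,t)=2\sin(\eta\log t)+O(\eta)$, so $\Theta_n(f)\ge1$ for all $n$.

We do not describe the approximation spaces when (R) or (D) fails, and we prove the necessity of (D) only for $\alpha>1$. In dimension $d>1$ we do not treat anisotropic or nonnested partitions.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:p1}

\subsection{The estimate $e^*_{cn}\le c\sigma_n$}
Let $g=\sum_{Q\in\Lambda}a_Q\varphi_Q$ with $\#\Lambda\le n$, and put
\[
W(I):=\frac1{|I|}\sum_{Q\in\Lambda,\ I\preceq I_Q}|\Omega_{I_Q}|.
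\]
By (C1), $\sum_IW(I)\le cn$. Thus $W(I)\le\delta/2$ for all but $cn$ cubes.

Let $I\in\cD_m$ satisfy $W(I)\le\delta/2$. Let $S\in\cS_m$ be the sum of the terms of $g$ of level at most $m$, plus the constant $a:=\avg_{\Omega_I}(f-g)$. On $\Omega_I$ we have $f-S=f-g-a$ outside a set of measure at most $\delta|I|/2$. By Chebyshev's inequality, $|f-g-a|\le c\|f-g\|_{\BMO}$ outside another such set. Hence $e_I(f)\le c\|f-g\|_{\BMO}$. It follows that $e_{cn}^*(f)\le c\|f-g\|_{\BMO}$, as required.

\subsection{A stopping time lemma}
Given $\cA\subset\cD$, call its members \emph{active}. A cube $H$ is \emph{switching} if exactly one of $H$ and $\hat H$ is active.

\begin{lem}\label{lem:stop}
Every finite $\cT\subset\cD$ is contained in a family $\cA$ such that $\#\cA\le2\#\cT$ and
\[
\sum_{H\subset J,\ H\ {\rm switching}}|H|\le5|J|,\qquad J\in\cD.
\]
\end{lem}

\begin{proof}
Put $w(I):=|I|^{-1}\sum_{H\in\cT,\,H\subset I}|H|$. Then $\sum_Iw(I)\le2\#\cT$, and $w\ge1$ on $\cT$. Declare $I$ active if it lies in some $H\in\cT$ such that $w(G)\ge1$ for all dyadic $G$ with $I\subset G\subset H$. Clearly $\cT\subset\cA$ and $\#\cA\le2\#\cT$.

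Call a switching cube an \emph{entry} if it is active, and an \emph{exit} otherwise. Entries belong to $\cT$, and exits satisfy $w<1$. Along a chain of nested cubes, entries and exits alternate.

Fix $J$. The entries in $J$ that lie in no exit contained in $J$ do not overlap. The other entries in $J$ lie in maximal exits $H\subset J$, and those in a given $H$ have total measure at most $w(H)|H|<|H|$. So the entries in $J$ have total measure at most $2|J|$.

To each exit $H\subset J$ assign the smallest entry $G$ with $H\subset G\subset J$, or $J$ if there is none. Exits assigned to the same cube do not overlap. Their total measure is therefore at most $3|J|$.
\end{proof}

\subsection{The estimate $\sigma_{cn}\le ce_n^*$}
Fix $\eps>e_n^*(f)$. At most $n$ cubes satisfy $e_I(f)\ge\eps$. Put $\eps_I:=2e_I(f)$ for these and $\eps_I:=\eps$ for all others, and perform the construction of \S\ref{sec:qi}. The family $\cT:=\{I:\beta_I>\eps\}$ has at most $cn$ members. Take $\cA$ from Lemma~\ref{lem:stop} and define
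\[
g_j:=\sum_{Q\in\cQ_j,\ I_Q\in\cA}b_Q\varphi_Q,\qquad g:=\sum_jg_j\in\Sigma_{cn}.
\]
We shall prove that $\|f-g\|_{\BMO}\le c\eps$. Inactive cubes satisfy $\beta_I\le\eps$. Thus, by Lemma~\ref{lem:qi}(b),
\begin{equation}\label{small}
\hbox{all coefficients of $u_j-g_j$ are at most $c\eps$ in absolute value.}
\end{equation}

Let $\Gamma$ be a cube. Choose $I\in\cD_m$ with $\Gamma\subset\Omega_I$ and $|\Omega_I|\le(4\kappa+2)^d|\Gamma|$. Write $f-g=V+F$, where
\[
V:=T_m-\sum_{j\le m}g_j,\qquad F:=f-T_m-\sum_{j>m}g_j.
\]

\emph{Step 1: the coarse part.}
For all sufficiently negative $i$ we have $V=T_i+\sum_{i<j\le m}(u_j-g_j)$. By \eqref{small} and (B1), $u_j-g_j$ has Lipschitz constant at most $c\eps2^j$. Letting $i\to-\infty$ and using Lemma~\ref{lem:qi}(c), we get
\begin{equation}\label{coarse}
|V(x)-V(y)|\le c\eps,\qquad x,y\in\Omega_I.
\end{equation}

\emph{Step 2: a pointwise bound for $F$.}
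Call a cube \emph{mixed} if it has both active and inactive neighbors. Let $\cW$ and $\cM$ be the families of switching and of mixed cubes, respectively, that lie in $\Omega_I$ and have level greater than $m$. Let $\chi_j$ be the indicator of the union of the inactive cubes of level $j$, and put $R_j:=f-T_j$.

On a cube of level $j$ that is not mixed, $u_j-g_j=\chi_ju_j$ almost everywhere. On a mixed cube the two sides differ by at most $c\eps$, by \eqref{small} and Lemma~\ref{lem:qi}(b).

Take $L>m$ above the levels of all active cubes, so that $\chi_L=1$. Then $F=R_L+\sum_{m<j\le L}(u_j-g_j)$. Since $u_j=R_{j-1}-R_j$, summation by parts gives
\[
R_L+\sum_{m<j\le L}\chi_ju_j=\chi_mR_m+\sum_{m\le j<L}(\chi_{j+1}-\chi_j)R_j.
\]
Consequently, almost everywhere on $\Omega_I$,
\[
|F|\le\chi_m|R_m|+\sum_{H\in\cW}\ONE_H|R_{\ell(H)-1}|+c\eps\sum_{H\in\cM}\ONE_H.
\]
If $H$ is switching, then $H$ or $\hat H$ is inactive. In either case Lemma~\ref{lem:qi}(a) gives $|R_{\ell(H)-1}|\le c\eps$ on $H\setminus E_{\hat H}$. Likewise $\chi_m|R_m|\le c\eps$ almost everywhere on $J\setminus E_J$, for each neighbor $J$ of $I$.

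Let $E$ be the union of these sets $E_{\hat H}$ and $E_J$. By Lemma~\ref{lem:stop} and the choice of $\delta$,
\[
|E|\le(1+5\cdot2^d)\delta|\Omega_I|\le|\Gamma|/8.
\]
Almost everywhere on $\Omega_I\setminus E$ we have
\begin{equation}\label{fine}
|F|\le c\eps(1+N),\qquad N:=\sum_{H\in\cW}\ONE_H+\sum_{H\in\cM}\ONE_H.
\end{equation}

\emph{Step 3: counting mixed cubes.}
Let $H\in\cM$, and let $H'$ be a neighbor of $H$ such that exactly one of $H,H'$ is active. If their ancestors of level $m$ are different, let $G$ be the ancestor of $H$; it is a neighbor of $I$. Otherwise consider the first level above $m$ at which exactly one of their ancestors is active. One of these two ancestors is switching; call it $G$. Then $G\in\cW$.

In both cases $G$ contains exactly one of $H,H'$. Thus $G\preceq H$ and $\Omega_H$ meets $\partial G$. By (C2), the cubes $H$ related in this way to a given $G$ have total measure at most $c\sum_{i\ge0}2^{-i}|G|$. Lemma~\ref{lem:stop} now yields
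\[
\int N\le c\Big(|\Omega_I|+\sum_{G\in\cW}|G|\Big)\le c|\Gamma|.
\]

Hence $N\le c$ outside a set of measure at most $|\Gamma|/8$. By \eqref{coarse} and \eqref{fine}, $f-g$ is within $c\eps$ of a constant on $\Gamma$, outside a set of measure at most $|\Gamma|/4$. Theorem~\ref{thm:JS} gives $\|f-g\|_{\BMO}\le c\eps$.
\qed

\section{Proof of Theorem~\ref{thm:spaces}}\label{sec:p2}

We use the following form of Schur's test.

\begin{lem}\label{lem:schur}
Let $t_{IH}\ge0$ and $a_0,b_0\ge0$. Suppose $\sup_H\sum_It_{IH}^a<\infty$ for all $a>a_0$, and $\sup_I\sum_Ht_{IH}^b<\infty$ for all $b>b_0$. If $\gamma\tau>a_0+b_0(\tau-1)_+$, then the matrix $(t_{IH}^\gamma)$ is bounded on $\ell^{\tau,q}$.
\end{lem}

\begin{proof}
The hypothesis persists for exponents $p$ near $\tau$. By real interpolation \cite[Theorem~5.3.1]{BL}, it suffices to prove boundedness on $\ell^p$ for such $p$. If $p\le1$, use $(\sum_Ht_{IH}^\gamma x_H)^p\le\sum_Ht_{IH}^{\gamma p}x_H^p$ and sum over $I$. If $p>1$, write $\gamma p=a+b(p-1)$ with $a>a_0$ and $b>b_0$. H\"older's inequality gives
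\[
\Big(\sum_Ht_{IH}^\gamma x_H\Big)^p\le\Big(\sum_Ht_{IH}^ax_H^p\Big)\Big(\sum_Ht_{IH}^b\Big)^{p-1},
\]
and we again sum over $I$.
\end{proof}

(a) The first equivalence follows from Theorem~\ref{thm:main}. By \eqref{order}, it remains to bound $\bS(f)$ when $e(f)\in\ell^{\tau,q}$. Enumerate $\cD$ by $I\mapsto i(I)\in\mathbb N$, and use \S\ref{sec:qi} with $\eps_I:=e_I(f)+\eta2^{-i(I)}$, $\eta>0$. Each $\eps_H$ enters boundedly many $\beta_I$, so
\[
\|\beta\|_{\ell^{\tau,q}}\le c\big(\|e(f)\|_{\ell^{\tau,q}}+\eta\big).
\]
By Lemma~\ref{lem:qi}(d), $f-T_m=\sum_{j>m}u_j$ almost everywhere. Hence, for $I\in\cD_m$, Lemma~\ref{lem:qi}(b) gives
\begin{equation}\label{tail}
\bS_I(f)\le\frac1{|I|}\|f-T_m\|_{L^1(\Omega_I)}\le c\sum_{H\succeq I}(h_H/h_I)^d\beta_H.
\end{equation}
By (C1) and (C2), Lemma~\ref{lem:schur} applies with $a_0=0$ and $b_0=\gamma=d$, for every $\tau$. Letting $\eta\to0$ proves the second equivalence.

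The Jackson estimate follows from $\ell^\tau\subset\ell^{\tau,\infty}$. The Bernstein estimate follows from $\|g\|_{A^\alpha_\tau}\le cn^\alpha\|g\|_{\BMO}$ for $g\in\Sigma_n$.

(b) Since $\bP_I$ is a seminorm and $\bP_I(T_i)\to0$ as $i\to-\infty$ by Lemma~\ref{lem:qi}(c),
\[
\bP_I(f)\le\frac1{|I|}\|f-T_m\|_{L^1(\Omega_I)}+\sum_{I_Q\preceq I}|b_Q|\,\bP_I(\varphi_Q).
\]
The first term was estimated in \eqref{tail}. Taylor's formula gives $\bP_I(\varphi_Q)\le c(h_I/h_{I_Q})^\mu$, and $\bP_I(\varphi_Q)=0$ unless $\Omega_I$ meets $Z_Q$.

Put $t_{IH}:=h_I/h_H$ if $H\preceq I$ and $\Omega_I$ meets $Z_Q$ for some $Q$ with base $H$. Put $t_{IH}:=0$ otherwise. The second term is then at most $c\sum_Ht_{IH}^\mu\beta_H$. Lemma~\ref{lem:schur} applies with $a_0=d-1$, $b_0=0$ and $\gamma=\mu$, because $\mu\tau>d-1$. Together with \eqref{order} this proves (b).

(c) After a dyadic change of variables, $\varphi_Q$ is the cardinal B-spline $\varphi$ supported on $[0,k]^d$. Across $\{0\}\times[1/2,1]^{d-1}$ the derivative $\partial_1^{k-1}\varphi$ has a jump that is bounded below. For $m\ge1$, at least $c2^{m(d-1)}$ cubes $I\in\cD_m$ have a face in this set.

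For such $I$ and $P\in\Pi$, the function $\varphi-P$ is a polynomial on $I$ and on the adjacent cube across that face. Markov's inequality and equivalence of norms bound the jump by $c2^{m(k-1)}|I|^{-1}\|\varphi-P\|_{L^1(\Omega_I)}$. Thus $\bP_I(\varphi)\ge c2^{-m(k-1)}$, and
\[
\|\varphi\|_{\dot B^\alpha_\tau}^\tau\ge c\sum_{m\ge1}2^{m(d-1-(k-1)\tau)}=\infty.
\]
\qed

\section{Proof of Theorem~\ref{thm:line}}\label{sec:p3}

The implication (ii)$\Rightarrow$(iii) is trivial. In this section a \emph{support of level $m$} is the support $Q$ of a B-spline $\varphi_Q$ on $X_m$.

\subsection{Sufficiency}
Assume (R) and (D). It suffices to construct the hierarchy in the last assertion of the theorem; (ii) then follows from Theorem~\ref{thm:spaces}(b) with $d=1$.

Let $\rho_m(x)$ be the largest length of a support of level $m$ containing $x$. By (R), all blocks and supports of level $m$ within a bounded number of knots from $x$ have length $\sim\rho_m(x)$. We record two consequences.

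First,
\begin{equation}\label{mesh}
c\rho_m(x)\le\rho_{m+1}(x)\le\rho_m(x).
\end{equation}
The right inequality holds because every support of level $m+1$ lies in a support of level $m$. For the left one, (D) shows that at most $M$ points of $X_{m+1}$ lie between two consecutive points of $X_m$. So a support of level $m$ is covered by boundedly many blocks of level $m+1$.

Second, if $m$ is the level given by (D) for an interval $J$, then $J$ contains a block of that level and is covered by boundedly many. Thus
\begin{equation}\label{meshJ}
\rho_m(x)\sim|J|,\qquad x\in\bar J.
\end{equation}

Define
\[
Y_j:=\{x:\ x\in X_m\hbox{ and }\rho_m(x)\ge2^{-j}\hbox{ for some }m\},
\]
and call such an $m$ a \emph{witness} for $x$. These sets increase with $j$. By \eqref{meshJ}, every open interval of length $c2^{-j}$ meets $Y_j$ if $c$ is large.

Given $k$ points of $Y_j$, choose witnesses for them. Let $m$ be the largest one, belonging to the point $x$. All $k$ points lie in $X_m$, so their convex hull contains a block of level $m$ that contains $x$. Its length is at least $c2^{-j}$. Hence $\{Y_j\}$ is of type (E1).

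If $Q$ is a support of some level and $2^{-j}\le|Q|<2^{1-j}$, then all knots of $\varphi_Q$ lie in $Y_j$. So $\varphi_Q$ is a combination of the boundedly many B-splines on $Y_j$ supported in $Q$. The same observation shows:
\begin{itemize}
\item[$(*)$] only boundedly many distinct $\varphi_Q$ have $|Q|\sim2^{-j}$ and $Q$ within distance $c2^{-j}$ of a given point.
\end{itemize}

Conversely, let $\psi$ be a B-spline on $Y_j$ with support $\bar J$, where $J$ is open. Let $m_0$ be the level given by (D) for $J$. For each support $Q$ choose an interior point $\xi_Q\notin\bigcup_mX_m$. Let $P_m$ be the de Boor--Fix projector onto the splines on $X_m$ \cite[Chapter~5, Theorem~3.2]{DL}, with the coefficient of $\varphi_Q$ computed from derivatives at $\xi_Q$. We have $P_m\psi=\psi$ for large $m$, so
\[
\psi=P_{m_0}\psi+\sum_{m>m_0}P_m(\psi-P_{m-1}\psi),
\]
and the sum is finite. The first term involves only supports that meet $J$. These have length $\sim2^{-j}$ by \eqref{meshJ}.

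Suppose that $\varphi_Q$ has a nonzero coefficient in the term of index $m$. Let $V$ be the union of the supports of level $m-1$ that contain $\xi_Q$. If all knots of $\psi$ in $V$ belonged to $X_{m-1}$, then $\psi$ would agree on $V$ with a spline on $X_{m-1}$. This would give $P_{m-1}\psi=\psi$ near $\xi_Q$, and the coefficient would vanish. So $V$ contains a knot $y\notin X_{m-1}$ of $\psi$. Its witnesses are at least $m$, whence
\[
2^{-j}\le\rho_{m-1}(y)\le\rho_{m_0}(y)\le c2^{-j}.
\]
By (R) and \eqref{mesh}, $|Q|\sim|V|\sim2^{-j}$, and $Q$ is within distance $c2^{-j}$ of $J$. By $(*)$, $\psi$ is a combination of boundedly many $\varphi_Q$.

\subsection{The Bernstein estimate implies (R)}
Let $\varphi$ be a B-spline with knots $x_0<\dots<x_k$, and put $L:=x_k-x_0$ and $y:=x_{k-1}-x_0$. On $[x_{k-1},x_k]$,
\[
\varphi(x)=\prod_{i=1}^{k-1}\frac{x_k-x}{x_k-x_i}\ge\Big(\frac{x_k-x}L\Big)^{k-1}.
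\]
If $2y\le t\le L/2$, then $\varphi=0$ on $[x_0-t,x_0]$ and $\varphi\ge2^{1-k}$ on $[x_0+t/2,x_0+t]$. A polynomial $P\in\Pi_k$ satisfies $\|P\|_{L^1[x_0,x_0+t]}\le c\|P\|_{L^1[x_0-t,x_0]}$. Therefore $\|\varphi-P\|_{L^1[x_0-t,x_0+t]}\ge ct$.

Thus $\bP_I(\varphi)\ge c$ for every dyadic $I\ni x_0$ with $2y\le h_I\le L/2$. The Bernstein estimate with $n=1$ bounds the number of these intervals, so $y\sim L$. By symmetry, $x_k-x_1\sim L$. This is (R).

\subsection{The Jackson estimate with $\alpha>1$ and (R) imply (D)}
For a compact interval $K$, let $f_K$ equal $1$ on $K$, vanish outside $3K$, and be linear on the two remaining intervals. We have $\bP_I(f_K)\le c\min(|I|/|K|,|K|/|I|)$, and at most $c$ of these numbers are nonzero at each level. So $\|f_K\|_{\dot B^\alpha_\tau}\le c$, and
\begin{equation}\label{bump}
\sigma_n(f_K)\le cn^{-\alpha}.
\end{equation}

Fix a bounded open interval $J$. Call a level \emph{coarse} if it has fewer than $k$ knots in $J$, and \emph{fine} otherwise. By nestedness, all coarse levels together have fewer than $k$ knots in $J$. They cut $J$ into at most $k$ open intervals.

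Fine levels exist. Otherwise all approximants would be polynomials on one of these intervals, contradicting \eqref{bump} for small $K$ inside it. Choose a fine level $m$ with the fewest knots in $J$; these knots belong to every fine level. Let $J'$ be one of the intervals above, $Y:=X_m\cap J'$ and $N:=\#Y$. To prove (D) it suffices to bound $N$, and we may assume $N$ large.

Let $K_0$ be the convex hull of $Y$ and $N_0:=N$. For $0\le l<k$ put $N_{l+1}:=\lfloor N_l/10\rfloor$. Let $K_{l+1}$ be a shortest compact subinterval of $K_l$ containing $N_{l+1}$ points of $Y$. The set $K_l\cap3K_{l+1}$ is covered by four shorter subintervals of $K_l$, so it contains fewer than $4N_{l+1}$ points of $Y$. Each of the sets
\[
A_l:=K_l\setminus3K_{l+1}\quad(0\le l<k),\qquad A_k:=K_k
\]
therefore contains at least $cN$ blocks of level $m$.

Let $f:=f_{K_k}$, so that $f=1$ on $A_k$ and $f=0$ on the other $A_l$. Let $g\in\Sigma_n$ with $n=\lfloor c'N\rfloor$; we may assume $g$ real. The coarse terms of $g$ sum to a polynomial $P\in\Pi_k$ on $J'$. The support of each fine term contains at most $k+1$ points of $Y$, so it meets at most $c$ of our blocks. If $c'$ is small, each $A_l$ thus contains a block $B_l$ on which $g=P$.

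By (R), the means of $f-g$ on consecutive blocks differ by at most $c\|f-g\|_{\BMO}$. Choose $z_l\in B_l$ with $P(z_l)=\avg_{B_l}P$. Then $\tilde P:=P-P(z_k)+1$ satisfies $\tilde P(z_k)=1$ and
\[
|\tilde P(z_l)|=|\avg_{B_k}(f-g)-\avg_{B_l}(f-g)|\le cN\|f-g\|_{\BMO},\qquad l<k.
\]
The point $z_l$ lies outside $3K_{l+1}$, while all later points lie in $K_{l+1}$. Hence $|z_k-z_i|\le2|z_l-z_i|$ for distinct $i,l<k$. Lagrange interpolation at $z_0,\dots,z_{k-1}$ now gives $1\le cN\|f-g\|_{\BMO}$.

So $\sigma_n(f)\ge c/N$. Comparison with \eqref{bump} bounds $N$, because $\alpha>1$.
\qed

\section{Proof of Theorem~\ref{thm:free}}\label{sec:p4}

\subsection{The easy estimates}
For every test set $R$, the functional $\theta(\cdot,R)$ is a seminorm and $\theta(f,R)\le c\|f\|_{\BMO}$. Moreover, $\theta(g,R)=0$ if $g$ is in $\Pi_k$ on each component of $R$. Indeed, for a ring both values of $\cJ_g$ equal $P_+(a)-P_-(a)$, where $P_\pm$ are the two polynomials.

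At most $n$ of any family of disjoint test sets contain a knot of $g\in\Sigma_n^\fr$. This proves $\Theta_n(f)\le c\sigma_n^\fr(f)$ and the Bernstein estimate. Since $\Theta_n(f)\le(n+1)^{-\alpha}\|f\|_{V_\tau}$, only the inequality $\sigma_{cn}^\fr(f)\le c\Theta_n(f)$ remains to be proved.

\subsection{Three lemmas}
The first is the classical piercing lemma for intervals, usually attributed to Gallai.

\begin{lem}\label{lem:pierce}
If a family of compact intervals has no $n+1$ disjoint members, then some set of at most $n$ points meets all its members.
\end{lem}

\begin{proof}
Put $x_0:=-\infty$ and $x_{i+1}:=\inf\{b:[a,b]\hbox{ is in the family},\ a>x_i\}$. If $x_{n+1}<\infty$, we can select $n+1$ disjoint members from right to left. So $x_{n+1}=\infty$. A member $[a,b]$ contains $x_{i+1}$, where $i$ is the last index with $x_i<a$.
\end{proof}

\begin{lem}\label{lem:camp}
Let $f\in\BMO$ and let $G$ be an open interval, possibly unbounded. Suppose $\theta(f,J)\le\eps$ for all bounded open intervals $J\subset G$. Then there is $P_G\in\Pi_k$ with $\osc(f-P_G,J)\le c\eps$ for all such $J$. If $G$ is unbounded, one can take $P_G=0$.
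\end{lem}

\begin{proof}
Let $P_J$ denote a best $L^1(J)$ approximation to $f$ from $\Pi_k$. Choose $J=J_0\subset J_1\subset\dots\subset G$ with $|J_{i+1}|=\min(2|J_i|,|G|)$. Since $\|P_{J_i}-P_{J_{i+1}}\|_{L^1(J_i)}\le c\eps|J_i|$, the derivative of this difference is at most $c\eps/|J_i|$ on $J$. Summation gives $\osc(f-P_{J_i},J)\le c\eps$ for every $i$. If $G$ is bounded, the chain ends at $G$. Otherwise $|P_{J_i}'|\le c\|f\|_{\BMO}/|J_i|\to0$ on $J$.
\end{proof}

\begin{lem}\label{lem:rings}
Let $X\subset\RR$ have $N\ge1$ points, and put $\Delta(x):=\dist(x,X)$. Apart from finitely many points, $\RR$ is a disjoint union of
\begin{itemize}
\item at most $cN$ open intervals $W$ with $|W|\le c\dist(W,X)$, and
\item at most $2N$ sets $R=\{2^p<|x-a|<2^{p'}\}$, with $p<p'$ in $\ZZ\cup\{\pm\infty\}$, on which $\frac23|x-a|\le\Delta(x)\le|x-a|$.
\end{itemize}
\end{lem}

\begin{proof}
A \emph{cluster} is the intersection of $X$ with a component of $\{\Delta<t\}$ for some $t>0$. Two clusters are nested or disjoint, so there are fewer than $2N$ of them. A cluster $K$ occurs for $t$ in an interval with endpoints $0\le t_K<t_K'\le\infty$. Let $a_K$ and $L_K$ be the midpoint and the length of its convex hull. The points
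\[
x=a_K\pm(L_K/2+t),\qquad t_K<t<t_K',
\]
satisfy $\Delta(x)=t$. They cover $\RR$ exactly once, apart from finitely many points.

At time $t$, the sum of the lengths $L_K$ of the current clusters is the total length of the gaps $G$ of $X$ with $|G|<2t$. Summing over the bounded gaps, we obtain
\[
\sum_K\int_{t_K}^{t_K'}\frac{L_K}t\,\frac{dt}t=\sum_G\int_{|G|/2}^\infty\frac{|G|}{t^2}\,dt=2(N-1).
\]
Thus the ranges with $t<L_K$ have total logarithmic length at most $2N$. They can be cut into $cN$ ranges in each of which $t$ varies by a factor of at most two. These give intervals $W$.

The points with $t>L_K$ form a set symmetric about $a_K$, on which $\frac23|x-a_K|\le t\le|x-a_K|$. Rounding its radii inward to powers of two produces at most one set $R$ and at most four more intervals $W$.
\end{proof}

\subsection{Construction of the approximant}
Fix $\eps>\Theta_n(f)$ and call a test set \emph{bad} if $\theta(f,\cdot)>\eps$ on it. There are no $n+1$ disjoint bad sets. For $n=0$, Lemma~\ref{lem:camp} with $G=\RR$ finishes the proof, so let $n\ge1$.

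\emph{Step 1: removing polynomials.}
By Lemma~\ref{lem:pierce}, there is a set $X$ with $1\le\#X\le n$ that meets the closure of every bad interval. Call the components of $\RR\setminus X$ \emph{gaps}. By continuity in the endpoints, $\theta(f,J)\le\eps$ for every interval $J$ contained in a gap. With $P_G$ from Lemma~\ref{lem:camp}, put
\[
v:=f-\sum_GP_G\ONE_G.
\]
Then $\osc(v,J)\le c\eps$ for all such $J$. It suffices to approximate $v$ within $c\eps$ in $\BMO$ by a step function with at most $cn$ jumps.

\emph{Step 2: averaging.}
For $x\notin X$, let $\bar v(x)$ be the mean of $v$ on the interval of length $\Delta(x)$ centered at $x$. If $|W|\le c\dist(W,X)$, then $\bar v$ varies by at most $c\eps$ on $W$. If $|W|\sim\dist(W,X)$, then also $\int_W|v-\bar v|\le c\eps|W|$. We claim that
\begin{equation}\label{vbar}
\|v-\bar v\|_{\BMO}\le c\eps.
\end{equation}
For an interval $J$ with $|J|\le\dist(J,X)$, both $\osc(v,J)$ and $\osc(\bar v,J)$ are at most $c\eps$. Any other interval $J$ is covered, apart from $X$, by Whitney intervals of $\RR\setminus X$ of total length at most $c|J|$. Then $\int_J|v-\bar v|\le c\eps|J|$. This proves \eqref{vbar}.

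\emph{Step 3: the odd part on a ring.}
Apply Lemma~\ref{lem:rings} and consider one of its sets $R$. Each half of $R$ lies in a single gap. For $p\le j<p'$, call $\{2^j<|x-a|<2^{j+1}\}$ the $j$th \emph{shell}, and put
\[
v_j^\pm:=\int_1^2v(a\pm2^jy)\omega(y)\,dy,\qquad\gamma_j:=v_j^+-v_j^-.
\]
Since $\int_1^2\omega=1$, Step~2 gives $|\bar v-v_j^\pm|\le c\eps$ on the corresponding half of the $j$th shell. It also gives $|v_j^--v_{j-1}^-|\le c\eps$ for $p<j<p'$.

The difference $\gamma_j-\cJ_f(a,2^j)$ does not depend on $j$. Hence, for $i<j$,
\[
|\gamma_i-\gamma_j|=\theta\big(f,\{2^i<|x-a|<2^{j+1}\}\big).
\]
Let $\nu_R$ be the largest number of disjoint intervals $[i,j]$ with $|\gamma_i-\gamma_j|>\eps$. Disjoint intervals give disjoint bad rings in $R$, so $\sum_R\nu_R\le n$. By Lemma~\ref{lem:pierce}, the indices split into at most $2\nu_R+1$ runs of consecutive integers, on each of which $\gamma_j$ varies by at most $\eps$.

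\emph{Step 4: the even part.}
Let $U_R$ equal $v_j^-$ on the whole $j$th shell. Extend it by the constant $v_p^-$ to $|x-a|\le2^p$ if $p$ is finite, and by $v_{p'-1}^-$ to $|x-a|\ge2^{p'}$ if $p'$ is finite. Put $U:=\sum_RU_R$. We claim that
\begin{equation}\label{U}
\|U\|_{\BMO}\le c\eps.
\end{equation}

Fix a bounded open interval $J$. On $J$, the function $U_R$ is a constant plus
\[
\sum_j(v_{j-1}^--v_j^-)\ONE_{(a-2^j,\,a+2^j)},
\]
where the sum runs over those $p<j<p'$ for which a point $y=a\pm2^j$ lies in $J$. The series converges in $L^1(J)$. With $Z_y:=(y-2^{j-1},y+2^{j-1})$ we have
\[
\osc\big(\ONE_{(a-2^j,a+2^j)},J\big)\le\frac{2\min(|J|,2^{j+1})}{|J|}\le\frac{8|J\cap Z_y|}{|J|}.
\]
The intervals $Z_y$ lie in $R$ and overlap at most twice. Hence $\osc(U_R,J)\le c\eps|J\cap R|/|J|$. The sets $R$ are disjoint, so summation proves \eqref{U}.

\emph{Step 5: conclusion.}
Consider the intervals $W$ of Lemma~\ref{lem:rings}, the left halves of the sets $R$, and the parts of their right halves that correspond to the runs in Step~3. These are at most $cn$ intervals, and they cover $\RR$ apart from finitely many points.

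Each $U_R$ is constant on every one of these intervals that is not contained in $R$. On $W$, the function $\bar v$ varies by at most $c\eps$. On the left half of $R$ we have $|\bar v-U_R|\le c\eps$. On the right half of the $j$th shell, $|\bar v-U_R-\gamma_j|\le c\eps$. Thus $\bar v-U$ varies by at most $c\eps$ on each of the intervals, apart from a null set.

So there is a step function $g_0$ with at most $cn$ jumps such that $\|\bar v-U-g_0\|_\infty\le c\eps$. The function $g:=g_0+\sum_GP_G\ONE_G$ has at most $cn$ knots, and
\[
f-g=(v-\bar v)+U+(\bar v-U-g_0).
\]
By \eqref{vbar} and \eqref{U}, $\|f-g\|_{\BMO}\le c\eps$.
\qed

\section{Appendix}

\subsection{Verification of (E1)--(E3)}\label{app:ex}
Property (B2) is standard. The bounds on supports, overlaps and derivatives follow from the mesh assumptions. For (E1) one uses the differentiation formula for B-splines, whose denominators are the lengths of the two blocks in the support. The sets $Z_Q$ consist of the knots, the knot hyperplanes, or the hyperplanes through the faces of the simplices in the support.

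It remains to choose base cubes and prove (B3). The support of $\varphi_Q$, $Q\in\cQ_m$, contains an interval, box or simplex $\Lambda$ of the mesh with $|\Lambda|\sim2^{-md}$ and
\[
|a_Q(S)|\le c\|S\|_{L^\infty(\Lambda)},\qquad S\in\cS_m.
\]
For (E1), take the longest knot interval of $\varphi_Q$ and apply the de Boor--Fix formula and Markov's inequality. For (E2), do so in each variable. For (E3), the coefficient is a value at a vertex.

Choose $I_Q\in\cD_m$ with $|I_Q\cap\Lambda|\ge c|I_Q|$. Since $S$ is a polynomial of bounded degree on $\Lambda$, the Remez inequality gives $\|S\|_{L^\infty(\Lambda)}\le c\sup_A|S|$ for every $A\subset\Lambda$ with $|A|\ge|I_Q\cap\Lambda|/2$. This implies (B3) for large $\lambda$.

\subsection{Proof of Remark~\ref{rem:smooth}}\label{app:smooth}
Let $f\in\VMO$, $g\in\Sigma_n^\fr$ and $\|f-g\|_{\BMO}<\eps$. The function $g$ is constant near $-\infty$ and near $+\infty$. Also, $\osc(f,(x-t,x+t))\to0$ as $t\to0$ and as $t\to\infty$. Hence the jumps of $g$, and the difference $g(\infty)-g(-\infty)$, are at most $2\eps$ in absolute value.

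For $0\le\nu<k$, truncate the cardinal B-spline expansion of $x^\nu$. This gives a spline $\psi_\nu\in C^{k-2}$ with at most $k$ knots, equal to $0$ for $x\le0$ and to $x^\nu$ for $x\ge k-1$. At each knot $y$, write the change of polynomial in $g$ as $\sum_\nu c_\nu(x-y)_+^\nu$. Replace it by $\sum_\nu c_\nu\eta^\nu\psi_\nu((x-y)/\eta)$.

For small $\eta$ these modifications have disjoint supports and change $g$ by at most $c\eps$ uniformly. Finally, subtract $g(-\infty)+(g(\infty)-g(-\infty))\psi_0$. The result is a compactly supported $C^{k-2}$ spline with at most $cn$ knots, within $c\eps$ of $f$ in $\BMO$.

\end{document}
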